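\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\IP}{\mathsf{IP}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
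\DeclareMathOperator{\tr}{tr}

\title{Lifting Algebraic Communication to Bit Communication,\\ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties holding vectors over a field can be charged for the field elements they exchange, as in Abelson's model, or for the bits they exchange, as in Yao's. Lower bounds in the first model assume that messages are algebraic or smooth functions of the inputs. They appear to say nothing about protocols that cut up, hash and interleave binary expansions. We prove that, over large alphabets, such protocols have no advantage.
\begin{itemize}
\item \textbf{Evaluation.} Let $g$ be any polynomial or algebraic function defined over $\Q$, and let $c$ be its interactive algebraic communication complexity. Every randomized bit protocol that evaluates $g$ on random inputs over $\F_p$, with any constant success probability and any number of rounds, uses $(c-o(1))\log p$ bits. The constant $c$ is optimal for every $g$. The lower bound also holds for integer inputs.
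\item \textbf{Set recognition.} For every irreducible hypersurface, algebraic complexity determines the bit complexity of recognition with polynomially small false-positive rate, up to a factor of two and an additive $O(\log p)$. It also bounds the cost of probabilistic protocols in the interactive model of Bl\"aser and Vicari. This answers a question of Blanc, Dwivedi, Hansen, Limaye and Mahajan.
\item \textbf{Applications.} We obtain the exact leading term of the bit complexity of finding a root of a distributed polynomial and of evaluating a determinant. We also show that Abelson's mixed Hessian bound holds for bit protocols, with explicit constants, already over alphabets of polynomial size.
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Yao's model~\cite{Yao79}, Alice and Bob exchange bits. Each bit is an arbitrary function of the sender's input and the earlier bits. In Abelson's model~\cite{Abe80}, the inputs $x$ and $y$ are vectors of $n$ numbers and each message is a number. Since one real number can encode a whole input, messages are required to be smooth or algebraic functions of what the sender knows. This requirement has kept the two theories apart: algebraic lower bounds are proved by differentiating the messages, and bits cannot be differentiated.

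The algebraic theory was developed by Luo and Tsitsiklis~\cite{LT91,LT93}, Grigoriev~\cite{Gri08}, and Bl\"aser and Vicari~\cite{BV08}. Recently, Blanc, Dwivedi, Hansen, Limaye and Mahajan~\cite{BDHLM26} proved tight lower bounds for probabilistic set recognition with a referee. Their bounds survive when polynomial messages are replaced by bounded-time BSS machines, which led them to suggest that additional local power may not help. They also asked for lower bound techniques for probabilistic protocols in the interactive model of~\cite{BV08}.

We study the question of local power in its strongest form. We restrict the inputs to a large finite alphabet, count bits, and allow the parties any local computation at all. We show that the resulting complexity is governed by interactive algebraic complexity. We also answer the question about probabilistic protocols.

\paragraph*{Evaluation problem.}
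Let $P\in\Z[X,Y,T]$ be irreducible over $\C$ and have positive degree in $T$. The task is to announce a root of $P(x,y,T)$. The case $P=T-g$ is evaluation of a polynomial $g$. In an \emph{algebraic protocol}, each message is an algebraic function of the sender's input and the earlier messages. We write $c(P)$, or $c(g)$, for the least number of messages needed on generic complex inputs. Always $c(P)\le n+1$.

\paragraph*{Set-recognition problem.}
Let $V(F)$ be the zero set of an irreducible polynomial $F(X,Y)$. We write $c(V(F))$ for the least number of messages after which, on a generic point of $V(F)$, the parties have reached a rectangle contained in $V(F)$. Formal definitions are in Section~\ref{sec:prelims}.

\subsection{Our results and techniques}

\subsubsection{Lifting theorems}

In the next two theorems, the polynomial is fixed and the prime $p$ tends to infinity. Logarithms are in base two. Bit protocols may use public coins and any number of rounds.

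\begin{theorem}[Lifting for evaluation]\label{thm:eval}
Let $P\in\Z[X,Y,T]$ be irreducible over $\C$, with positive degree in $T$.
\begin{enumerate}
\item[(a)] For every $\delta>0$, a bit protocol that outputs a root of $P(x,y,T)$ with probability at least $\delta$, for uniform $x,y\in\F_p^n$, has cost at least
\[
(c(P)-o(1))\log p.
\]
The same holds for uniform $x,y\in\{1,\dots,N\}^n$ and rational outputs, with $\log N$ in place of $\log p$.
\item[(b)] There is a $\delta>0$ such that, for infinitely many primes $p$, a bit protocol of cost $c(P)\lceil\log p\rceil$ succeeds with probability at least $\delta$.
\end{enumerate}
\end{theorem}

Thus every lower bound on $c(P)$ is a lower bound in Yao's model, with no loss in the leading constant. Moreover, if $D_\delta(P,p)$ denotes the least cost of a protocol as in (a), then
\[
\lim_{\delta\to0}\ \liminf_{p\to\infty}\ \frac{D_\delta(P,p)}{\log p}=c(P).
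\]
In particular, this limit is an integer, and it is attained by protocols with at most $c(P)$ rounds.

\begin{theorem}[Lifting for set recognition]\label{thm:rec}
Let $F\in\Z[X,Y]$ be irreducible over $\C$, and let $c=c(V(F))$.
\begin{enumerate}
\item[(a)] Fix $\delta>0$. Suppose that a bit protocol accepts a uniform $\F_p$-point of $V(F)$ with probability at least $\delta$, and a uniform point of $\F_p^{2n}$ with probability $O(p^{-1/2})$. Then its cost is at least
\[
\left(\frac{c-1}{2}-o(1)\right)\log p.
\]
This applies to every protocol that recognizes $V(F)$ with error at most $p^{-1/2}$.
\item[(b)] There is a $\delta>0$ such that, for infinitely many primes $p$, a bit protocol of cost $c\lceil\log p\rceil+2$ accepts a uniform $\F_p$-point of $V(F)$ with probability at least $\delta$, and never accepts any other point.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof technique.}
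We follow one typical input through the bit protocol and measure what remains unknown about $x$ in two ways. The first is its information content, in units of $\log p$. The second is the dimension of the smallest variety known to contain it. Information is at most dimension, but the gap can be large, since a protocol can hash.

Call $x$ \emph{spread} if lowering its dimension by $j$ requires at least $\alpha j$ units of information. A short block of bits cannot lower the dimension of a spread input, however the bits interleave. If $x$ is not spread, Alice can name a subvariety containing it at a price below $\alpha$ per dimension, and this restores the property. We cut the transcript into a bounded number of short blocks and let the parties take turns restoring their inputs. The subvarieties they name form an algebraic protocol.

For evaluation the inputs are independent, and we can let $\alpha$ tend to $0$. On a hypersurface the inputs share one unit of information. We then need $\alpha>1/2$, which is the source of the factor two.

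\subsubsection{Explicit bounds and probabilistic protocols}

Following~\cite{BDHLM26}, for a polynomial $g$ consider the bordered mixed Hessian
\[
\BB_g=\begin{pmatrix}\HH_{X|Y}(g)&\nabla_Xg\\(\nabla_Yg)^T&0\end{pmatrix},
\qquad
\HH_{X|Y}(g)_{ij}=\frac{\partial^2g}{\partial X_i\partial Y_j}.
\]
For the lower bound given by its rank, a large alphabet is unnecessary and $n$ may grow.

\begin{theorem}[Mixed Hessian bound for bit protocols]\label{thm:effective}
Let $k$ be any field. Let $g\in k[X,Y]$ have degree at most $D$, and let $r\ge1$ be the rank of $\BB_g$ over $k(X,Y)$. Let $A\subseteq k$ have size $q\ge16rD$. A bit protocol that computes $g$ with probability at least $2/3$ on uniform inputs from $A^n\times A^n$ has cost at least $r\log(q/(16D))-10$.
\end{theorem}

The next theorem concerns interactive protocols over $\R$ or $\C$ with rational messages and free tests, defined in Section~\ref{sec:bv}.

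\begin{theorem}[Probabilistic interactive protocols]\label{thm:bv}
Let $\F\in\{\R,\C\}$, and let $F\in\F[X,Y]$ be irreducible over $\C$. Suppose that the Euclidean boundary of $S\subseteq\F^n\times\F^n$ contains a Zariski dense subset of $V(F)$. Then every probabilistic interactive protocol recognizing $S$ has cost at least $c(V(F))$.
\end{theorem}

\subsubsection{New lower bounds}

Let $f=T^n+\sum_{i<n}(x_i+y_i)T^i$. A root of $f$ can be certified with two field elements. We show that \emph{finding} one over $\F_p$ takes $(n+1-o(1))\log p$ bits, which matches the trivial protocol. Testing whether $f$ is squarefree, with error $p^{-1/2}$, takes $\Omega(n\log p)$ bits. Both problems have large monochromatic rectangles, so these bounds use the full interactive form of the lifting theorems. We also determine the probabilistic interactive complexity of inner product, which is exactly $n-1$.

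\paragraph*{Organization.}
Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:hessian} treats the mixed Hessian. The lifting framework is in Section~\ref{sec:framework}. Section~\ref{sec:new} contains the examples, and Section~\ref{sec:bv} proves Theorem~\ref{thm:bv}.

\subsection{Related work}

The mixed Hessian bound is due to Abelson~\cite{Abe80}. Grigoriev~\cite{Gri08} applied it to probabilistic set recognition by showing that some test must vanish on the boundary of the set. Blanc et al.~\cite{BDHLM26} extended this argument and used the determinant of $\BB_F$ to obtain tight bounds. Our proof of Theorem~\ref{thm:bv} starts with their boundary argument. The root-finding problem, and a linear lower bound for it with smooth messages, are due to Luo and Tsitsiklis~\cite{LT91}.

Bit lower bounds for particular algebraic problems are known. For singularity, determinant and rank, see Chu and Schnitger~\cite{CS91}, Sun and Wang~\cite{SW12}, and Sherstov and Storozhenko~\cite{SS24}. The last two works handle small fields, constant error for decision problems, and quantum protocols, which we do not. Nisan and Segal~\cite{NS06} compare continuous and discrete communication for allocation problems. We know of no earlier theorem that transfers interactive algebraic complexity to bit complexity for all polynomials.

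Our proof draws on several existing ideas. Restoring a density invariant during a simulation is the method of query-to-communication lifting~\cite{RM99,GPW17}; here subvarieties replace subcubes. Comparing a logarithmic size with transcendence degree in an ultraproduct is the method of Hrushovski~\cite{Hru13} and of Bays and Breuillard~\cite{BB21}. Related comparisons for points over finite fields appear in~\cite{Boe25,Rom25}. Lemma~\ref{lem:cover} is a variant of a theorem of Vereshchagin and Vit\'anyi~\cite{VV10}. Claim~\ref{clm:mutual} is a form of the known fact that communication does not increase mutual information; see~\cite{RZ19}.

\subsection{Discussion and open problems}

\begin{itemize}
\item Our proof gives no explicit rate for the $o(1)$ terms in Theorems~\ref{thm:eval} and~\ref{thm:rec}. Does a bound $\Omega(c\log p)$ hold once $p$ is polynomial in $n$ and the degree? Theorem~\ref{thm:effective} gives this when $c$ is within a constant factor of the rank.
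\item The general upper bounds achieve only constant success probability, for infinitely many primes. The reason is that an algebraic message need not take a value in $\F_p$. For a polynomial $g$, can algebraic messages always be replaced by rational ones, at a constant-factor loss?
\item Theorem~\ref{thm:rec} needs a polynomially small false-positive rate. We leave open the cases of constant error and of higher codimension.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

For a field $E$ and a tuple $a$ in an extension of $E$, let $\td(a/E)$ be the transcendence degree of $E(a)$ over $E$. For a pair of tuples $(x,y)$, put
\[
J(E)=\td(x/E)+\td(y/E)-\td(x,y/E)=\td(y/E)-\td(y/E(x)).
\]
This is a nonnegative integer. It vanishes exactly when $x$ and $y$ are independent over $E$.

\subsection{Algebraic protocols}

Let $Z$ be either $\C^n\times\C^n$ or an irreducible hypersurface $V(F)$ in it. Let $(x,y)$ be the coordinate functions on $Z$, that is, its generic point. Let $\Omega$ be the algebraic closure of the function field $\C(x,y)$.

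\begin{definition}[Algebraic protocol]\label{def:protocol}
An \emph{algebraic protocol} on $Z$ of cost $r$ is a sequence $m_1,\dots,m_r\in\Omega$ in which each $m_t$ is algebraic over $\C(x,m_{<t})$ or over $\C(y,m_{<t})$. We say that Alice or Bob, respectively, sends $m_t$. Let $E_t\subseteq\Omega$ be the algebraic closure of $\C(m_1,\dots,m_t)$.
\begin{itemize}
\item A protocol on $\C^n\times\C^n$ \emph{computes} $P$ if $E_r$ contains a root of $P(x,y,T)$.
\item A protocol on $V(F)$ \emph{certifies} $V(F)$ if $J(E_r)=0$.
\end{itemize}
The least costs of such protocols are $c(P)$ and $c(V(F))$.
\end{definition}

\begin{fact}\label{fact:J}
In every algebraic protocol, $J(E_t)\le\codim Z$ for all $t$.
\end{fact}
\begin{proof}
This is clear for $t=0$. A message from Alice leaves $\td(y/E(x))$ unchanged and does not increase $\td(y/E)$. The case of Bob is symmetric.
\end{proof}

Let $V$ and $W$ be the smallest varieties over $E_r$ containing $x$ and $y$, respectively. If $J(E_r)=0$, then $(x,y)$ is a generic point of $V\times W$ over $E_r$, and
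\begin{equation}\label{eq:codim}
\codim V+\codim W=2n-\td(x,y/E_r)\le r+\codim Z.
\end{equation}
So $g$ is constant on $V\times W$ if the protocol computes $g$, and $F$ vanishes on $V\times W$ if the protocol certifies $V(F)$.

\subsection{Bit protocols and point counts}

The cost of a bit protocol is the maximum number of bits exchanged. Its output is a function of the transcript and the public coins. In a deterministic protocol, the inputs that produce a given prefix of the transcript form a rectangle.

We use three standard results. Let $V$ be an irreducible affine variety over an algebraically closed field.
\begin{itemize}
\item If a polynomial of degree at most $D$ is not identically zero on $V$, then the components of its zero set in $V$ have dimension $\dim V-1$ and total degree at most $D\deg V$~\cite{Hei83}.
\item For a finite set $A$ of field elements, $|V\cap A^n|\le\deg V\cdot|A|^{\dim V}$~\cite{HS80}.
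\item A geometrically irreducible variety over $\F_p$ of dimension $d$ and bounded complexity has $(1+o(1))p^d$ rational points~\cite{LW54}.
\end{itemize}

\section{Communication upper bounds}\label{sec:upper}

To run an algebraic protocol over $\F_p$, the parties guess a branch of each message.

\begin{proof}[Proof of Theorems~\ref{thm:eval}(b) and~\ref{thm:rec}(b)]
Let $m=(m_1,\dots,m_r)$ be an optimal algebraic protocol. We add a finite tuple $e$ of elements of $E_r$. For evaluation, $e$ is the computed root. For recognition, choose generators $f_i(X)$ and $g_j(Y)$ of the ideals of $V$ and $W$. Since $F$ vanishes on $V\times W$, there is an identity
\begin{equation}\label{eq:ideal}
F=\sum_ia_if_i+\sum_jb_jg_j
\end{equation}
in $E_r[X,Y]$. In this case $e$ lists the coefficients of all the polynomials on the right.

Each $m_t$ is a root of a univariate polynomial whose coefficients are polynomials in the sender's input and the earlier messages. Each entry of $e$ is a root of one whose coefficients are polynomials in $m$ alone. Choose them all with nonzero leading coefficients. Let $\Gamma$ be the complex variety with generic point $(x,y,m,e)$, with the zeros of these leading coefficients removed. It is irreducible, of dimension $\dim Z$.

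All these data are defined over a finitely generated ring $R\subset\C$. After inverting one element of $R$, every specialization of $\Gamma$ is geometrically irreducible of the same dimension, by the Bertini--Noether theorem~\cite{FJ08}. There are homomorphisms $R\to\F_p$ for infinitely many $p$: map $R$ to a number field and take large primes that split completely. For such $p$, the Lang--Weil estimate gives $|\Gamma(\F_p)|=(1+o(1))|Z(\F_p)|$.

In the bit protocol, each sender transmits a uniformly random root in $\F_p$ of the appropriate polynomial. If that polynomial is zero or has no root, the sender transmits $0$. The entries of $e$ are chosen in the same way, using public coins. Every point of $\Gamma(\F_p)$ is produced from its input with probability at least $\delta_0$, the reciprocal of the product of the degrees. Hence, on a uniform input from $Z(\F_p)$, the run lies in $\Gamma$ with probability at least $\delta_0-o(1)$.

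For evaluation, such a run gives a correct root. For recognition, the parties check the public identity~\eqref{eq:ideal}. Then Alice reports whether all $f_i(x)$ vanish, and Bob reports whether all $g_j(y)$ vanish. Runs in $\Gamma$ pass these checks, and passing them implies $F(x,y)=0$.
\end{proof}

If the messages and the output are rational functions with rational coefficients, no guessing is needed. The evaluation protocol is then deterministic and has error $O(1/p)$ for every large prime $p$.

\section{Communication complexity via mixed Hessian rank}\label{sec:hessian}

We first put Abelson's argument in a form that refers only to a rectangle.

\begin{lemma}\label{lem:isotropy}
Let $V,W$ be irreducible varieties in $k^n$, where $k$ is algebraically closed. If $g\in k[X,Y]$ is constant on $V\times W$, then $\rank\BB_g\le\codim V+\codim W$ at every point of $V\times W$.
\end{lemma}
\begin{proof}
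It suffices to treat smooth points $(x,y)$, which are dense. For $u\in T_xV$, the polynomial $u^T\nabla_Xg(x,Y)$ vanishes on $W$. Differentiating along $v\in T_yW$ gives $u^T\HH_{X|Y}(g)v=0$. Also $v^T\nabla_Yg(x,y)=0$. Thus the bilinear form $\BB_g(x,y)$ vanishes on $(T_xV\oplus k)\times(T_yW\oplus k)$. Its rank is at most the sum of the codimensions of these two subspaces.
\end{proof}

Together with~\eqref{eq:codim}, this gives the following bounds.

\begin{corollary}\label{cor:rank}
We have $c(g)\ge\rank\BB_g$. If $\BB_F$ has rank $r$ at the generic point of $V(F)$, then $c(V(F))\ge r-1$.
\end{corollary}

For bit protocols, we find a pair of varieties inside one large leaf.

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
By averaging, assume that the protocol is deterministic, of cost $\ell$. Fix a nonzero $r\times r$ minor $\Delta$ of $\BB_g$. Call an input \emph{good} if the output is correct and $\Delta$ is nonzero there. By the Schwartz--Zippel lemma, the good inputs have density at least $2/3-rD/q>0.6$. Leaves of density below $2^{-\ell}/10$ have total density below $0.1$. Hence some leaf $S\times S'$ has density at least $2^{-\ell}/10$, and at least half of its inputs are good. Let $z$ be its output.

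Put $\Lambda=16D$. We cut pieces from $S$ while the remainder $S_0$ has size at least $|S|/8$. At each step, choose an irreducible variety $V\subseteq\overline k^n$ maximizing
\[
\frac{|S_0\cap V|\,\Lambda^{\codim V}}{\deg V},
\]
and remove the piece $S_0\cap V$. Each piece has two properties.
\begin{enumerate}
\item A polynomial of degree at most $D$ that is not identically zero on $V$ vanishes on at most a $D/\Lambda=1/16$ fraction of the piece. This follows by applying maximality to each component of its zero set in $V$, and summing the degrees.
\item We have $(q/\Lambda)^{\codim V}\le8q^n/|S|$. This follows by comparing $V$ with the whole space, and using $|V\cap A^n|\le\deg V\cdot q^{\dim V}$.
\end{enumerate}
Cut $S'$ in the same way. The products of pieces miss less than a quarter of the leaf. So in some product of pieces, with varieties $V$ and $W$, at least a quarter of the inputs are good.

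Suppose that $g(X,y_0)-z$ is not identically zero on $V$ for some $y_0\in W$. By the first property, $g(x,y_0)\ne z$ for all but $1/16$ of the points $x$ in Alice's piece. For each such $x$, the equation $g(x,y)=z$ holds on at most $1/16$ of Bob's piece. Then at most $1/8$ of the product is good, a contradiction.

Hence $g=z$ on $V\times W$. This set contains a point where $\Delta\ne0$, so Lemma~\ref{lem:isotropy} gives $\codim V+\codim W\ge r$. The second property now yields $(q/\Lambda)^r\le640\cdot2^\ell$.
\end{proof}

\section{Framework for lifting}\label{sec:framework}

The framework has three ingredients: a way to extract a protocol from a chain of fields, a way to attach fields to transcripts, and a restoring lemma. We combine them in Section~\ref{sec:simulation}.

\subsection{From chains of fields to protocols}

Fix tuples $x,y$ in a field of characteristic zero. Call an inclusion of subfields $E\subseteq E'$ a \emph{move of Alice} if
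\[
\td(y/E'(x))=\td(y/E(x)).
\]
Informally, the larger field tells Alice nothing new about $y$. Moves of Bob are defined symmetrically.

\begin{lemma}\label{lem:chain}
Let $Z$ be $\C^n\times\C^n$ or an irreducible hypersurface defined over $\Q$. Let $E_0\subseteq\dots\subseteq E_s$ be a sequence of moves. Suppose that $(x,y)$ lies on $Z$ and $\td(x,y/E_0)=\dim Z$. Put $r=\dim Z-\td(x,y/E_s)$.
\begin{enumerate}
\item[(a)] If $Z=\C^n\times\C^n$ and $P(x,y,z)=0$ for some $z\in E_s$, then $c(P)\le r$.
\item[(b)] If $Z=V(F)$ and $J(E_s)=0$, then $c(V(F))\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transcendence degrees of $x$, $y$ and $(x,y)$ over a field are witnessed by finitely many relations. So we may assume that $E_0=\Q$ and that all $E_i$ are finitely generated, keeping $z\in E_s$ in case (a).

Suppose that step $i$ is a move of Alice. Choose a tuple $\omega_i$ from $E_i$ that is a transcendence basis of $E_i(x)$ over $E_{i-1}(x)$. Extend it by a tuple $\mu_i$ to a transcendence basis of $E_i$ over $E_{i-1}$. Then $\mu_i$ is algebraic over $E_{i-1}(x,\omega_i)$. Additivity of transcendence degree and the definition of a move give
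\[
|\mu_i|=\td(x/E_{i-1})-\td(x/E_i)=\td(x,y/E_{i-1})-\td(x,y/E_i).
\]
It follows that $E_i(x,y)$ has transcendence degree $|\omega_i|$ over $E_{i-1}(x,y)$. Since $E_i(x,y)$ is algebraic over $E_{i-1}(x,y,\omega_i)$, the tuple $\omega_i$ is algebraically independent over $E_{i-1}(x,y)$. Treat moves of Bob symmetrically.

The concatenation $\omega$ of the $\omega_i$ is therefore algebraically independent over $\Q(x,y)$. It plays the role of public coins. Put $k=\Q(\omega)$, so that $\td(x,y/k)=\dim Z$. By induction, $E_i$ is algebraic over $\Q(\omega_{\le i},\mu_{\le i})$. Hence $\mu_i$ is algebraic over $k(x,\mu_{<i})$ for a move of Alice, and over $k(y,\mu_{<i})$ for a move of Bob. The concatenation $\mu$ has $r$ entries, and $E_s$ is an algebraic extension of $k(\mu)$.

Finally, embed $k$ in $\C$. Place $\C$ and $E_s(x,y)$ in a common field so that they are algebraically independent over $k$. Replacing $k$ by $\C$ preserves all the transcendence degrees above. Thus $(x,y)$ is a generic point of $Z$ over $\C$, and $\mu$ is the required protocol.
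\end{proof}

\subsection{Information and dimension}

Let $q$ range over an infinite set of integers. Either every $q$ is prime and $A_q=k_q=\F_q$, or $A_q=\{1,\dots,q\}$ and $k_q=\Q$ for every $q$. For each $q$, let $\Pi_q$ be a deterministic bit protocol on $A_q^n\times A_q^n$.

Fix a nonprincipal ultrafilter $\U$ on the index set. In the rest of this section, limits are taken along $\U$, and statements about $q$ are asserted for $\U$-almost all $q$. The ultraproduct $K=\prod_qk_q/\U$ is a field of characteristic zero. A polynomial equation or inequation holds in $K$ exactly when it holds for almost all $q$.

A \emph{word} is a sequence $a=(a_q)$ of binary strings of length $O(\log q)$. Finite tuples of words are words, and field elements are encoded in the usual way. Let $C^{(j)}$ be plain Kolmogorov complexity relative to the $j$th Turing jump of the empty set. Define
\[
h_j(a\mid w)=\lim_{\U}\frac{C^{(j)}(a_q\mid w_q,q,\Pi_q)}{\log q},
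\qquad
h(a\mid w)=\lim_{j\to\infty}h_j(a\mid w).
\]
The second limit exists because $h_j$ is nonincreasing in $j$. The oracles have one purpose: a set of strings of bounded $C^{(j)}$-complexity is computable with the next oracle. We omit $w$ when it is empty.

We use two properties of $h$.
\begin{enumerate}
\item[(H1)] We have $h(a,b\mid w)=h(a\mid w)+h(b\mid a,w)$ and $h(a\mid b,w)\le h(a\mid w)$.
\item[(H2)] Suppose that $a_q$ belongs to a set of size at most $q^{s+o(1)}$. Suppose also that one algorithm, using one of the oracles, computes this set from $w_q,q,\Pi_q$ and $o(\log q)$ further bits. Then $h(a\mid w)\le s$.
\end{enumerate}
The equality in (H1) is the relativized Kolmogorov--Levin theorem~\cite{LV19}, whose error term here is $O(\log\log q)$. For (H2), describe $a_q$ by its index in the set.

By (H1), the mutual information $I(a:b\mid w)=h(a\mid w)-h(a\mid b,w)$ is symmetric, lies between $0$ and $h(b\mid w)$, and satisfies the chain rule. We say that $w$ \emph{determines} $a$ if $h(a\mid w)=0$.

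Let $K(w)$ consist of the elements of $K$ represented by words that $w$ determines. This is a subfield of $K$. If $w'$ determines $w$, then $K(w)\subseteq K(w')$. For a tuple $a$ over $K$, define its \emph{dimension given $w$} by
\[
d(a\mid w)=\td(a/K(w)).
\]

\begin{lemma}\label{lem:hd}
If $a$ is a tuple of words with values in $A_q$, then $h(a\mid w)\le d(a\mid w)$.
\end{lemma}
\begin{proof}
Choose a subtuple $a_B$ that is a transcendence basis over $K(w)$. Then $h(a_B\mid w)\le|B|$. Every other coordinate is a root of a nonzero polynomial of bounded degree whose coefficients are determined by $(w,a_B)$. So (H2) gives $h(a\mid w,a_B)=0$.
\end{proof}

\subsection{Restoring a spread input}

In this subsection, $x$ is a word with values in $A_q^n$. Suppose that an arbitrary word $e$ lowers the dimension of $x$. We show that the holder of $x$ can achieve the same drop alone, and pay only for the information that $e$ has about $x$.

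\begin{lemma}[Covering lemma]\label{lem:cover}
For all words $w,e$ and every $\eta>0$, there is a word $e'$ such that
\[
h(e'\mid x,w)=0,\qquad
h(e'\mid w)\le I(x:e\mid w)+\eta,\qquad
d(x\mid w,e')\le d(x\mid w,e).
\]
\end{lemma}
\begin{proof}
Let the subtuple $x_B$ be a transcendence basis of $x$ over $K(w,e)$. For each $i\notin B$, choose a polynomial $P_i(X_B,T)$ over $K(w,e)$ with
\begin{equation}\label{eq:relations}
P_i(x_B,x_i)=0\qquad\text{and}\qquad P_i(x_B,T)\not\equiv0.
\end{equation}
Let $u$ be the word listing their coefficients. It is determined by $(w,e)$, and $|u_q|\le C\log q$ for some constant $C$.

Consider all strings $v$ of length at most $C\log q$ that list coefficients in the same format. Let $U(v)\subseteq A_q^n$ be the set of points satisfying~\eqref{eq:relations} with the coefficients $v$. Thus $x_q\in U(u_q)$.

Choose $j$ with $h_j(x\mid w)\le h(x\mid w)+\eta/2$. Let $S_q$ consist of the points of $A_q^n$ whose $C^{(j)}$-complexity, given $(w_q,q,\Pi_q)$, is at most that of $x_q$. Then
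\[
|S_q|\le q^{h(x\mid w)+\eta/2+o(1)}.
\]
Put $\theta=\lfloor(h(x\mid w,e)-\eta/2)\log q\rfloor$. While some $U(v)$ contains more than $2^\theta$ uncovered points of $S_q$, select the first such $v$ and mark the points of $U(v)$ as covered. At most $|S_q|/2^\theta$ strings are selected. With oracle $j+1$, the whole procedure is computable from $w_q,q,\Pi_q$ and $O(\log\log q)$ further bits.

At the end, $U(u_q)$ contains at most $2^\theta$ uncovered points of $S_q$. If $x_q$ were among them, (H2) would give
\[
h(x\mid w,u)\le h(x\mid w,e)-\eta/2.
\]
This is impossible, because $(w,e)$ determines $(w,u)$. So $x_q$ is covered.

Let $e'_q$ be the first selected string whose set contains $x_q$. Then $(x,w)$ determines $e'$. The number of selected strings gives the bound on $h(e'\mid w)$. Finally, $x$ satisfies~\eqref{eq:relations} with coefficients in $K(w,e')$, so $d(x\mid w,e')\le|B|$.
\end{proof}

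\begin{definition}[Spread input]
Fix $\alpha\in(0,1)$. We say that $x$ is \emph{spread at $w$} if, for every word $e$,
\[
\alpha\bigl(d(x\mid w)-d(x\mid w,e)\bigr)\le I(x:e\mid w).
\]
\end{definition}

\begin{lemma}[Restoring lemma]\label{lem:restore}
For every word $w$, there is a word $e$ determined by $(x,w)$ such that $x$ is spread at $(w,e)$ and
\[
h(e\mid w)\le\alpha\bigl(d(x\mid w)-d(x\mid w,e)\bigr).
\]
\end{lemma}
\begin{proof}
If $x$ is not spread at $w$, some word lowers its dimension by an integer $j\ge1$ and has mutual information less than $\alpha j$ with it. Apply Lemma~\ref{lem:cover} with $\eta$ small enough. We obtain a word $e'$, determined by $(x,w)$, that lowers the dimension by at least $j$ and has $h(e'\mid w)<\alpha j$. Replace $w$ by $(w,e')$ and repeat. This stops after at most $n$ steps. Let $e$ be the tuple of words that were added.
\end{proof}

\subsection{The simulation}\label{sec:simulation}

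\begin{theorem}\label{thm:simulation}
Suppose that $\Pi_q$ has cost $\ell_q=O(\log q)$, and let $\tau=\lim_\U\ell_q/\log q$. Let $P$ and $F$ be as in Theorems~\ref{thm:eval} and~\ref{thm:rec}.
\begin{enumerate}
\item[(a)] If $\Pi_q$ outputs a root of $P(x,y,T)$ on at least $q^{2n-o(1)}$ inputs, then $c(P)\le\tau$.
\item[(b)] If $\Pi_q$ accepts at least $q^{2n-1-o(1)}$ zeros of $F$, and at most $q^{2n-1/2+o(1)}$ inputs in total, then $c(V(F))\le2\tau+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), put $Z=\C^n\times\C^n$ and $\kappa=0$. In case (b), put $Z=V(F)$ and $\kappa=1$. We may assume that $F$ involves both $X$ and $Y$, since otherwise $c(V(F))=0$. Pad all transcripts to length $\ell_q$.

\textbf{A typical input.}
Let $G_q$ be the set of inputs with a correct output in case (a), and the set of accepted zeros of $F$ in case (b). By counting descriptions, all but an $o(1)$ fraction of the points of $G_q$ have
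\[
C^{(j)}(\,\cdot\mid q,\Pi_q)\ge\log|G_q|-2\log\log q
\qquad\text{for all }j\le\log q.
\]
Choose such a point $(x_q,y_q)$ for each $q$, and let $M$ be the word of its transcripts. Then
\begin{equation}\label{eq:typical}
h(x,y)\ge2n-\kappa.
\end{equation}
By Lemma~\ref{lem:hd}, we have $d(x,y)=2n-\kappa=\dim Z$. So $(x,y)$ is a generic point of $Z$ over $K(\emptyset)$. In particular, $h(x\mid y)\le d(x\mid y)\le n-\kappa$, and therefore $h(y)=n$. For every word $e$, it follows that
\[
d(y)-d(y\mid e)\le n-h(y\mid e)=I(y:e).
\]
Thus $y$ is spread at the empty word, for every $\alpha$.

\begin{claim}\label{clm:mutual}
If $M'_q$ is a prefix of $M_q$, then $I(x:y\mid M')\le\kappa$. In case (b), $I(x:y\mid M)\le1/2$.
\end{claim}
\begin{claimproof}
Let the rectangle of $M'_q$ have size $q^{\rho+o(1)}$. Applying (H2) to its two sides gives $h(x\mid M')+h(y\mid M')\le\rho$.

The prefixes of the same length have disjoint rectangles, of total size $q^{2n-\beta}$ with $\beta=0$. For the second assertion, consider only the accepting transcripts. Their rectangles have total size at most $q^{2n-\beta+o(1)}$ with $\beta=1/2$. In either case, round the size of the rectangle of $M'_q$ down to a power of two. At most $q^{2n-\beta-\rho+o(1)}$ of the rectangles have at least this size. So (H2) gives $h(M')\le2n-\beta-\rho$.

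By~\eqref{eq:typical}, we get $h(x,y\mid M')\ge2n-\kappa-h(M')\ge\rho+\beta-\kappa$. Hence
\[
I(x:y\mid M')=h(x\mid M')+h(y\mid M')-h(x,y\mid M')\le\kappa-\beta.\qedhere
\]
\end{claimproof}

\textbf{The chain of fields.}
Fix $\alpha$ with $\kappa/(\kappa+1)<\alpha<1$. Choose an integer $L\ge1$ so large that
\begin{equation}\label{eq:L}
\kappa+\tau/L<\alpha(\kappa+1).
\end{equation}
Let $M_i$ be the prefix of $M$ of length $\lfloor i\ell_q/L\rfloor$. Let $w_0$ be empty, and for $i=1,\dots,L$ define
\[
v_i=(M_i,e_1,\dots,e_{i-1}),\qquad w_i=(v_i,e_i),\qquad E_i=K(w_i).
\]
Here $e_i$ is obtained by applying Lemma~\ref{lem:restore} at $v_i$, to $x$ if $i$ is odd and to $y$ if $i$ is even. Put $E_0=K(w_0)$. Thus $x$ is spread at $w_i$ for odd $i$, and $y$ is spread at $w_i$ for even $i$, including $i=0$.

Adjoining a word that one party can determine does not increase the mutual information. Indeed, if $(x,w)$ determines $e$, then $h(y\mid x,w,e)=h(y\mid x,w)$, whereas $h(y\mid w,e)\le h(y\mid w)$. Starting from $M_i$, adjoin $e_1,\dots,e_i$ in order. Claim~\ref{clm:mutual} gives
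\begin{equation}\label{eq:I}
I(x:y\mid w_i)\le\kappa\quad\text{for all }i,
\qquad\text{and}\qquad
I(x:y\mid w_L)\le1/2\quad\text{in case (b)}.
\end{equation}

\begin{claim}\label{clm:move}
If $J(E_{i-1})\ge\kappa$, then $E_{i-1}\subseteq E_i$ is a move.
\end{claim}
\begin{claimproof}
Assume that $i$ is odd; the other case is symmetric. The word $M_i$ adds one block to $M_{i-1}$, and $(x,v_i)$ determines $e_i$. So $h(w_i\mid x,w_{i-1})\le\tau/L$. By the chain rule and~\eqref{eq:I},
\[
I(y:x,w_i\mid w_{i-1})\le I(y:x\mid w_{i-1})+h(w_i\mid x,w_{i-1})\le\kappa+\tau/L.
\]
Now $y$ is spread at $w_{i-1}$. By~\eqref{eq:L}, the integer $d(y\mid w_{i-1})-d(y\mid x,w_i)$ is less than $\kappa+1$, and hence at most $\kappa$. Since $E_i(x)\subseteq K(x,w_i)$, we obtain
\begin{align*}
\td(y/E_i(x))&\ge d(y\mid x,w_i)\ge d(y\mid w_{i-1})-\kappa\\
&\ge\td(y/E_{i-1})-J(E_{i-1})=\td(y/E_{i-1}(x)).
\end{align*}
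The reverse inequality is automatic, so this is a move of Alice.
\end{claimproof}

\begin{claim}\label{clm:cost}
The number $r_i=\dim Z-\td(x,y/E_i)$ satisfies $r_i\le(\tau+\alpha\kappa)/(1-\alpha)$.
\end{claim}
\begin{claimproof}
Lemma~\ref{lem:hd} and~\eqref{eq:typical} give
\[
d(x,y\mid w_i)\ge h(x,y\mid w_i)\ge\dim Z-h(w_i),
\]
so $r_i\le h(w_i)$. The dimensions of $x$ and $y$ are nonincreasing along $w_0,v_1,w_1,v_2,\dots$. We can therefore sum the bounds of Lemma~\ref{lem:restore}:
\begin{align*}
h(w_i)&\le h(M_i)+\sum_{j\le i}h(e_j\mid v_j)\\
&\le\tau+\alpha\bigl(2n-d(x\mid w_i)-d(y\mid w_i)\bigr)\\
&\le\tau+\alpha\bigl(2n-d(x,y\mid w_i)\bigr)=\tau+\alpha(r_i+\kappa).
\end{align*}
Rearranging proves the claim.
\end{claimproof}

\textbf{Conclusion in case (a).}
Since $\kappa=0$, every step is a move by Claim~\ref{clm:move}. Let $z_q$ be the output on $(x_q,y_q)$. It is a root of $P(x_q,y_q,T)$, which is a nonzero polynomial because $(x,y)$ is generic. So $z_q$ has $O(\log q)$ bits, also when $k_q=\Q$. The transcript determines $z$, and hence $z\in E_L$. Lemma~\ref{lem:chain}(a) and Claim~\ref{clm:cost} give $c(P)\le\tau/(1-\alpha)$. Let $\alpha$ tend to $0$.

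\textbf{Conclusion in case (b).}
One of the inputs, say $x$, is spread at $w_L$. By~\eqref{eq:I},
\[
J(E_L)=\td(x/E_L)-\td(x/E_L(y))\le d(x\mid w_L)-d(x\mid w_L,y)\le\frac1{2\alpha}<1.
\]
So there is a least $s$ with $J(E_s)=0$. By Claim~\ref{clm:move}, the first $s$ steps are moves. Lemma~\ref{lem:chain}(b) and Claim~\ref{clm:cost} give $c(V(F))\le(\tau+\alpha)/(1-\alpha)$. Let $\alpha$ tend to $1/2$.
\end{proof}

We can now prove the lower bounds stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:eval}(a) and~\ref{thm:rec}(a)]
Suppose that Theorem~\ref{thm:eval}(a) fails. Then, for some $\gamma>0$ and infinitely many alphabet sizes $q$, there is a protocol with success probability at least $\delta$ and cost at most $(c(P)-\gamma)\log q$. Fix its coins by averaging. This contradicts Theorem~\ref{thm:simulation}(a).

For Theorem~\ref{thm:rec}(a), let $a_1$ and $a_0$ be the acceptance probabilities on $V(F)(\F_p)$ and on $\F_p^{2n}$, as functions of the coins. Let $\varepsilon=O(p^{-1/2})$ be a positive upper bound on the mean of $a_0$. The mean of $a_1-\delta a_0/(2\varepsilon)$ is at least $\delta/2$. So some fixing of the coins has $a_1\ge\delta/2$ and $a_0\le2\varepsilon/\delta$. For large $p$, the polynomial $F$ remains absolutely irreducible modulo $p$, and $|V(F)(\F_p)|=(1+o(1))p^{2n-1}$. Thus Theorem~\ref{thm:simulation}(b) applies to every infinite sequence of such protocols of cost $O(\log p)$, and the bound follows as before.
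\end{proof}

\section{New lower bounds}\label{sec:new}

In the first two examples, $n\ge2$ and
\[
f(T)=T^n+\sum_{i=0}^{n-1}(X_i+Y_i)T^i.
\]
For a derivation $\partial$ of $\Omega$, write $u_\partial(T)=\sum_i\partial(x_i)T^i$. Recall that $\td(x/E)$ is the dimension of the space of vectors $\partial(x)$, as $\partial$ ranges over the derivations vanishing on $E$. This space has a basis with entries in $E(x)$.

\subsection{Finding a root}

The following is the bound of Luo and Tsitsiklis~\cite{LT91}, proved for our model.

\begin{proposition}\label{prop:root}
For the problem of finding a root of $f$, we have $c(f)=n+1$.
\end{proposition}
\begin{proof}
Let a protocol of cost $r$ compute the root $z$. Initially, $z$ is transcendental over both $\C(x)$ and $\C(y)$. Let $t\ge1$ be the first time at which $z$ is algebraic over $E_t(x)$ or $E_t(y)$. By symmetry, assume that Alice sends $m_t$. Her own message does not change the algebraic closure of what she knows. So $z$ is transcendental over $E_t(x)$ and algebraic over $E_t(y)$.

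Suppose that $\td(x/E_t)>0$. By Fact~\ref{fact:J}, $x$ and $y$ are independent over $E_t$. Hence some derivation $\partial$ vanishes on $E_t(y)$ and has $0\ne u_\partial\in E_t(x)[T]$. It also vanishes on $z$. Differentiating $f(z)=0$ gives $u_\partial(z)=0$, contradicting the transcendence of $z$ over $E_t(x)$.

Thus $\td(x/E_t)=0$, and so $t\ge n$. Since $z\notin E_t$, we have $r\ge n+1$. For the upper bound, Alice sends $x$ and Bob sends a root.
\end{proof}

\begin{corollary}
For every $\delta>0$, finding a root of $f$ in $\F_p$ with probability at least $\delta$ on uniform inputs takes at least $(n+1-o(1))\log p$ bits. A deterministic protocol with $(n+1)\lceil\log p\rceil$ bits finds a root whenever one exists.
\end{corollary}

In contrast, the pair $(z,\sum_ix_iz^i)$ is a certificate that both parties can check. So $p^2$ rectangles, each with a correct answer, cover all inputs that have a root.

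\subsection{Testing squarefreeness}

Let $F$ be the discriminant of $f$, which is irreducible over $\C$.

\begin{proposition}\label{prop:disc}
We have $c(V(F))\ge n-1$.
\end{proposition}
\begin{proof}
At the generic point of $V(F)$, the polynomial $f$ has a unique double root $z$. The elements $x,z,y_2,\dots,y_{n-1}$ are algebraically independent. Hence $z$ is transcendental over $\C(x)$, and by symmetry over $\C(y)$.

Fix a certifying protocol of cost $r$. Let $\T_t$ be the space of polynomials $u_\partial$ with $\partial$ vanishing on $E_t$. Let $\T'_t$ be the subspace obtained from derivations vanishing on $E_t(y)$. Its codimension in $\T_t$ is $J(E_t)\le1$. For such a derivation, differentiating $f(z)=f'(z)=0$ gives
\begin{equation}\label{eq:double}
u_\partial(z)=0,\qquad u_\partial'(z)+f''(z)\,\partial z=0.
\end{equation}

At the end of the protocol, $\T_r=\T'_r$. If this space is zero, then $\td(x/E_r)=0$ and $r\ge n$. Otherwise, the first equation shows that $z$ is algebraic over $E_r(x)$. There is then a first time $t\ge1$ at which $z$ is algebraic over $E_t(x)$ or $E_t(y)$. As in Proposition~\ref{prop:root}, we may assume by symmetry that $z$ is transcendental over $E_t(x)$ and algebraic over $E_t(y)$. By~\eqref{eq:double}, every $u\in\T'_t$ satisfies $u(z)=u'(z)=0$.

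Suppose that $\dim\T_t\ge2$. Choose linearly independent $u_1,u_2\in\T_t$ with coefficients in $E_t(x)$. Some nontrivial combination lies in $\T'_t$, so the Wronskian $u_1u_2'-u_1'u_2$ vanishes at $z$. In characteristic zero, this Wronskian is a nonzero polynomial over $E_t(x)$, a contradiction. Thus $\td(x/E_t)\le1$, and $r\ge t\ge n-1$.
\end{proof}

\begin{corollary}
Testing whether $f$ is squarefree over $\F_p$, with error at most $p^{-1/2}$, takes at least $\bigl((n-2)/2-o(1)\bigr)\log p$ bits.
\end{corollary}

The mixed Hessian cannot give Proposition~\ref{prop:disc}. Fixing a double root, together with the value and derivative of Alice's polynomial there, defines a rectangle in $V(F)$ whose sides have codimension two. By Lemma~\ref{lem:isotropy}, $\BB_F$ has rank at most four on $V(F)$.

\subsection{The determinant}

Sun and Wang~\cite{SW12} proved an $\Omega(m^2\log p)$ bound for $m\times m$ determinants. Theorem~\ref{thm:effective} gives the leading constant when $\log p/\log m$ tends to infinity.

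\begin{corollary}
For primes $p\ge16m(m^2+1)$, the bounded-error bit complexity of evaluating $\det(X+Y)$ on $m\times m$ matrices over $\F_p$ lies between
\[
(m^2+1)\log\frac{p}{16m}-10\qquad\text{and}\qquad(m^2+1)\lceil\log p\rceil.
\]
\end{corollary}
\begin{proof}
At $X+Y=I$, the gradients are the trace form, and the mixed Hessian is
\[
(u,v)\mapsto\tr u\,\tr v-\tr(uv).
\]
A vector $(u,\lambda)$ in the kernel of the bordered matrix satisfies $\tr u=0$ and $u=\lambda I$. As $p\nmid m$, it is zero. So the rank is $m^2+1$, and Theorem~\ref{thm:effective} applies with $D=m$. For the upper bound, Alice sends her matrix and Bob sends the answer.
\end{proof}

\section{Extension to probabilistic interactive protocols}\label{sec:bv}

We use the following version of the model of Bl\"aser and Vicari~\cite{BV08}, over $\F\in\{\R,\C\}$. A deterministic \emph{interactive protocol} is a finite tree whose leaves accept or reject. At each internal node, one party evaluates a quotient of two polynomials in its own input and the earlier messages. The denominator must be nonzero on all inputs reaching the node.

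At a \emph{message node}, the value is sent to the other party. At a \emph{test node}, both parties branch on its sign over $\R$, or on whether it vanishes over $\C$. The cost is the maximum number of message nodes on a path, so tests are free. A \emph{probabilistic} protocol is a finitely supported distribution over such trees that errs with probability at most $1/3$ on every input.

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Let $\nu$ be the valuation on $\C(X,Y)$ given by the order of vanishing along $V(F)$. Call a node \emph{regular} if the inputs reaching it have nonempty interior. At a regular node, the earlier messages define rational functions $m_1,\dots,m_t$ of $(X,Y)$. The numerator and denominator at the node define elements of $\C(X,m_{\le t})$ or $\C(Y,m_{\le t})$.

\begin{claim}
For some regular node of some tree in the support, $\nu$ is nontrivial on $\C(X,m_{\le t})$ or on $\C(Y,m_{\le t})$.
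\end{claim}
\begin{claimproof}
Otherwise, each of the finitely many nonzero rational functions just described has order zero along $V(F)$. By Zariski density, they are all defined and nonzero at some point $u\in\partial S\cap V(F)$. By induction on the depth, all inputs near $u$ follow a single path in each tree. Indeed, each test on that path is either identically zero or nonzero at $u$. So the acceptance probability is constant near $u$. This is impossible at a boundary point of $S$.
\end{claimproof}

Fix the messages of such a node, and take the least $t$ for which the claim holds. If $t=0$, then $F$ involves only one party's variables, and $c(V(F))=0$. Otherwise, assume by symmetry that Bob sends $m_t$, and put $E=\C(m_{<t})$. Then $\nu$ is trivial on $E(X)$ and on $E(Y)$, which contains $m_t$. It is nontrivial on $E(X,m_t)$.

Restriction to $V(F)$, written with a bar, embeds both $E(X)$ and $E(Y)$ in the function field $\C(x,y)$ of $V(F)$. Therefore $\bar m_1,\dots,\bar m_t$ is an algebraic protocol on $V(F)$. We show that it certifies $V(F)$.

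A valuation that is trivial on a field is trivial on its algebraic extensions. So $m_t$ is transcendental over $E(X)$, and hence $\bar m_t$ is transcendental over $\bar E$. Moreover, some nonzero polynomial in $m_t$ over $E(X)$ has positive valuation. Thus $\bar m_t$ is algebraic over $\bar E(x)$. It also belongs to $\bar E(y)$.

Put $a=\td(X/E)$ and $b=\td(Y/E)$. By Fact~\ref{fact:J}, we have $a+b=2n-\td(m_{<t}/\C)$. So the transcendence degrees of $x$, $y$ and $(x,y)$ over $\bar E$ are $a$, $b$ and $a+b-1$. Adjoining $\bar m_t$ lowers each of them by one. Hence $J(\bar E(\bar m_t))=0$, and $c(V(F))\le t$.
\end{proof}

\begin{corollary}
Let $n\ge2$. The following bounds hold for probabilistic interactive protocols.
\begin{enumerate}
\item[(a)] Let $F$ be irreducible over $\C$, and suppose that $F(u)=0$ and $\det\BB_F(u)\ne0$ for some point $u$. Then recognizing $V(F)$ over $\C$ has complexity exactly $n$. If $F$ and $u$ are real, the same holds for $\{F\le0\}$ over $\R$.
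\item[(b)] For $\IP_n=\sum_iX_iY_i$, both $\{\IP_n=0\}$ over $\C$ and $\{\IP_n\le0\}$ over $\R$ have complexity exactly $n-1$.
\item[(c)] Testing whether the polynomial $f$ of Section~\ref{sec:new} is squarefree over $\C$ has complexity $n-1$ or $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Over $\C$, a hypersurface is its own boundary. Over $\R$, a neighborhood in $V(F)$ of a real zero with nonzero gradient lies in the boundary of $\{F\le0\}$ and is Zariski dense in $V(F)$. So Theorem~\ref{thm:bv} applies in all cases.

The lower bounds in (a) and (b) follow from Corollary~\ref{cor:rank}. The ranks are $n+1$ in (a), and at least $n$ in (b), where the mixed Hessian is the identity. The lower bound in (c) is Proposition~\ref{prop:disc}.

For the upper bounds, Alice sends $x$ and Bob tests. In (b), Alice saves one message. She uses tests to locate a nonzero coordinate, which also reveals its sign over $\R$, and sends the ratios of the other coordinates to it. If $x=0$, the protocol accepts.
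\end{proof}

Part (a) covers the $\varepsilon$-equality and $\varepsilon$-hypercube sets of~\cite{BDHLM26}, for which the hypotheses are verified there. For these sets, interaction lowers the probabilistic complexity from $2n$ to exactly $n$.

\end{document}
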